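\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\efvs}{\textsc{Enum Feedback Vertex Set}}
\newcommand{\ephi}{\textsc{Enum}-$\varphi$}
\newcommand{\nka}{$\mathrm{NP}\subseteq\mathrm{coNP/poly}$}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
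#1\\ \textbf{Input:} #2\\ \textbf{Objective:} #3\end{minipage}}\medskip}

\title{Enumeration Kernels of Quadratic Size for Feedback Vertex Sets\\ and of Linear Size on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial-delay enumeration kernels, due to Golovach et al.\ [JCSS 2022], model preprocessing for problems in which all solutions have to be listed.
In this paper, we consider \efvs, the task of listing all feedback vertex sets of size at most~$k$.
Bougeret et al.\ [IPEC 2025] gave an enumeration kernel of size $\OO(k^3)$ for it. Bougeret, Gomes, and Sau [2026] asked whether quadratic size is possible, even in a more permissive model.
We answer this question positively in the original, stricter model: there is a polynomial-delay enumeration kernel with at most $168k^2$ vertices and at most $168k^2$ edges. The exponent of the size is optimal unless \nka.
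The main step is to let kernel solutions use their spare budget to name the classes of solutions that data reduction has removed.
A counting form of this idea makes protrusion replacement work for enumeration. It yields a meta-theorem giving enumeration kernels of linear size for, among others, feedback vertex sets in graphs excluding a topological minor and dominating sets in planar graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A kernelization reduces an instance of a decision problem, in polynomial time, to an equivalent one whose size is bounded in the parameter~\cite{FLSZ19}.
For an enumeration problem, equivalence is not enough, because every solution of the input must remain recoverable.
Creignou et al.~\cite{CMMSV17} therefore paired the \emph{kernelization algorithm} with a \emph{solution-lifting algorithm}, which turns solutions of the kernel into solutions of the input.
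Golovach et al.~\cite{GKKL22} sharpened this to \emph{polynomial-delay enumeration kernels}. Here, each kernel solution is lifted with polynomial delay to a nonempty set of solutions, and these sets partition the solution set of the input (see Definition~\ref{def:kernel}).
Bougeret, Gomes, and Sau~\cite{BGS26} recently proposed a relaxation, called \emph{PD kernels}, in which a kernel solution may be lifted to the empty set. They refer to the kernels of Golovach et al.\ as \emph{strong} PD kernels.

In both models, an enumeration kernel is also a decision kernel. It is thus natural to ask whether the best size bounds for decision problems can be matched.
We study this question for \textsc{Feedback Vertex Set}, one of the benchmark problems of kernelization.
A \emph{feedback vertex set} of a graph is a vertex set that meets every cycle. The enumeration problem, as formulated by Bougeret et al.~\cite{BGSS25}, is the following.

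\defproblem{\efvs}{An undirected multigraph $G$ and an integer $k\ge 0$.}{Enumerate all feedback vertex sets of $G$ of size at most $k$.}

For the decision version, Bodlaender and van Dijk~\cite{BD10} gave a cubic kernel. Thomass\'e~\cite{Tho10} improved it to a quadratic one, whose constants were later reduced by Iwata~\cite{Iwa17}.
For enumeration, the best known bound is $\OO(k^3)$ vertices and edges, due to Bougeret et al.~\cite{BGSS25}. They report that they could not carry over the expansion rule at the heart of Thomass\'e's kernel.
Bougeret, Gomes, and Sau~\cite[Section~1]{BGS26} then posed the existence of a quadratic kernel as an open question, already for their relaxed model.

\subparagraph{Our Contributions and the Ideas Behind Them.}
Our main result, proved in Section~\ref{sec:general}, settles this question in both models.

\begin{restatable}{theorem}{ThmMain}
\label{thm:main}
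\efvs\ parameterized by $k$ admits a polynomial-delay enumeration kernel with at most $168k^2$ vertices, at most $168k^2$ edges, and parameter at most $k$, for every $k\geq 1$. The solution-lifting algorithm uses polynomial space.
\end{restatable}

The exponent of the total size cannot be lowered unless \nka\ (Proposition~\ref{prop:lower}).

We start from the lifting scheme that Komusiewicz and Majumdar~\cite{KM23}, building on~\cite{GKKL22}, developed for enumerating $d$-cuts.
In that scheme, a kernel solution is itself a solution of the input. The solutions missing from the kernel are grouped into equivalence classes. Each class is handed to one recognizable kernel solution and is listed from there by backtracking. To make these \emph{distinguished} or \emph{suitable} choices recognizable, they attach pendant cliques to the kernel.

For Thomass\'e's rule, the missing solutions fall into exponentially many classes, and many classes may be empty. A single kernel solution cannot go through all of them with polynomial delay.
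We show that the number of classes is large only if the corresponding kernel solution leaves much of the budget $k$ unused. Every superset of a feedback vertex set is a feedback vertex set, so the unused budget can be spent on vertices that spell out the name of a class. In this way, each class gets a suitable kernel solution of its own.

In Section~\ref{sec:sparse}, we apply the same principle to protrusion replacement~\cite{BFLPST16}. For a property $\varphi$ of vertex sets, let \ephi\ be the problem of listing all sets of size at most $k$ that have the property. The conditions below are defined in Section~\ref{sec:boundaried}.

\begin{restatable}{theorem}{ThmMeta}
\label{thm:meta}
Let $\GG$ be a CMSO-definable graph class that excludes a topological minor. Let $\varphi$ be a CMSO-definable property that is polynomial-time decidable, monotone, of bounded spread, and treewidth-bounding on $\GG$. Then \ephi\ on $\GG$, parameterized by $k$, admits a polynomial-delay enumeration kernel with $\OO(k)$ vertices and edges.
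\end{restatable}

\begin{restatable}{corollary}{CorMeta}
\label{cor:meta}
Fix a graph $H$ and integers $\eta\ge 0$ and $\rho\ge 1$. Listing the following sets of size at most $k$ admits a polynomial-delay enumeration kernel with $\OO(k)$ vertices and edges:
\begin{enumerate}[(i)]
\item feedback vertex sets, and more generally sets $S$ with $\tw(G-S)\le\eta$, in $H$-topological-minor-free graphs;
\item $\rho$-dominating sets and connected dominating sets in planar graphs, and in $H$-minor-free graphs if $H$ is an apex graph.
\end{enumerate}
\end{restatable}

Table~\ref{tab:results} summarizes the results. The algorithms of Theorem~\ref{thm:main} are explicit. The constants of Theorem~\ref{thm:meta} come from a nonconstructive argument, as do those of the decision meta-theorem in~\cite{BFLPST16}.

\begin{table}[t]
\centering
\caption{Number of vertices and edges of polynomial-delay enumeration kernels. A dash means that we know of no earlier polynomial bound stated for this model.}
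\label{tab:results}
\medskip
\small
\begin{tabular}{|l|l|c|c|}
\hline
Solutions of size at most $k$ & Graph class & Previous & This paper\\
\hline\hline
feedback vertex sets & all multigraphs & $\OO(k^3)$~\cite{BGSS25} & $\OO(k^2)$\\
feedback vertex sets & topological-minor-free & $\OO(k^3)$~\cite{BGSS25} & $\OO(k)$\\
treewidth-$\eta$ deletion sets, $\eta\ge2$ & topological-minor-free & -- & $\OO(k)$\\
(connected) dominating sets & apex-minor-free & -- & $\OO(k)$\\
\hline
\end{tabular}
\end{table}

\subparagraph{Further Related Work.}
Bougeret et al.~\cite{BGSS25} lifted the crown rule and obtained a $2k$-vertex enumeration kernel for vertex covers.
Komusiewicz, Majumdar, and Sommer~\cite{KMS25} used the expansion lemma in enumeration kernels for long paths under structural parameters.
Our analysis of the missing solutions uses two ideas from the single-exponential algorithms of Dehne et al.~\cite{DFLRS07} and Guo et al.~\cite{GGHNW06}: two disjoint feedback vertex sets leave room for few vertices of degree at least three, and vertices of degree two are easy to handle.
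For counting, Jansen and van der Steenhoven~\cite{JS23} gave polynomial kernels for minimum feedback vertex sets and for minimum dominating sets in planar graphs. Kim, Serna, and Thilikos~\cite{KST18} used protrusion decompositions to obtain compactors of polynomial size. These results concern the number of solutions rather than their listing.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Sets and Graphs}

We write $[r]=\{1,\dots,r\}$ and follow Diestel~\cite{Die12} for graph terminology. The treewidth of $G$ is denoted by $\tw(G)$.
In Sections~\ref{sec:prelims} and~\ref{sec:general}, graphs may have loops and parallel edges. A loop adds two to the degree of its vertex. Loops and pairs of parallel edges are cycles.

The \emph{core} of a graph $K$ is its unique maximal subgraph in which all degrees are at least two. It may be empty, and it contains every cycle of $K$.
A \emph{branch vertex} of $K$ is a vertex of degree at least three in the core. The core of a subgraph of $K$ is contained in the core of $K$, so deleting vertices never creates a branch vertex.

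The \emph{cycle rank} $\mu(K)$ is $|E(K)|-|V(K)|$ plus the number of connected components. It is the dimension of the cycle space. In particular, it depends only on the set of cycles, and it is zero exactly for forests.

We use two known algorithms.

\begin{proposition}[\cite{BBF99}]
\label{prop:approx}
Given a graph with positive integer vertex weights, one can compute in polynomial time a feedback vertex set of at most twice the minimum weight.
\end{proposition}

\begin{proposition}[New expansion lemma {\cite[Lemma~3.2]{FLLSTZ19}}]
\label{prop:expansion}
Given a positive integer $q$ and a bipartite graph with sides $A$ and $B$, one can compute in polynomial time possibly empty sets $\widehat A\subseteq A$ and $\widehat B\subseteq B$ such that
\begin{enumerate}[(i)]
\item each vertex of $\widehat A$ can be assigned $q$ of its neighbors in $\widehat B$ so that no vertex is assigned twice,
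\item $N(\widehat B)\subseteq\widehat A$, and
\item $|B\setminus\widehat B|\le q\,|A\setminus\widehat A|$.
\end{enumerate}
\end{proposition}

\subsection{Two Basic Properties of Feedback Vertex Sets}

The first property is a variant of the counting arguments in~\cite{DFLRS07,GGHNW06}. We prove it in the form that we need.

\begin{lemma}
\label{lem:branch}
Let $U$ and $T$ be disjoint feedback vertex sets of a graph $K$. Then at most $|U|+|T|$ branch vertices of $K$ lie outside $U\cup T$.
\end{lemma}

\begin{proof}
Replacing $K$ by its core, and $U$ and $T$ by their intersections with the core, we may assume that all degrees are at least two.
The components $Q_1,\dots,Q_p$ of $K-(U\cup T)$ are trees. Let $a_i$ and $b_i$ be the numbers of edges from $Q_i$ to $U$ and to $T$, respectively.

Contracting each $Q_i$ in the forest $K-T$ gives a forest with $|U|+p$ vertices and at least $\sum_i a_i$ edges. Hence $\sum_i a_i\le |U|+p$. Symmetrically, $\sum_i b_i\le|T|+p$. Since $Q_i$ has $|V(Q_i)|-1$ edges,
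\[
\sum_{x\notin U\cup T}(\deg_K(x)-2)=\sum_{i=1}^p(a_i+b_i-2)\le|U|+|T|.
\]
Every term on the left is nonnegative, and every branch vertex contributes at least one.
\end{proof}

The second property is that enumeration is easy when no branch vertex may be chosen. The algorithm is standard backtracking with an extension test~\cite{RT75}.

\begin{lemma}
\label{lem:easy}
Let $K$ be a graph, let $A\subseteq V(K)$ contain no branch vertex of $K$, and let $t$ be an integer. The feedback vertex sets $T\subseteq A$ of $K$ with $|T|\le t$ can be enumerated with polynomial delay and polynomial space. If there is no such set, the algorithm stops after polynomial time.
\end{lemma}

\begin{proof}
We first show that such a set exists if and only if
\begin{equation}
\label{eq:test}
K-A\text{ is a forest}\quad\text{and}\quad\mu(K)\le t.
\end{equation}
Let $a\in A$. If $a$ lies on no cycle, then $\mu(K-a)=\mu(K)$. Otherwise, $a$ has degree exactly two in the core, so some edge $e$ at $a$ belongs to all cycles through $a$. Then $K-a$ and $K-e$ have the same cycles, and $\mu(K-a)=\mu(K-e)=\mu(K)-1$.
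Since deletions create no branch vertices, this argument can be repeated. It follows that every feedback vertex set within $A$ has at least $\mu(K)$ vertices, so \eqref{eq:test} is necessary.
Conversely, suppose \eqref{eq:test} holds. While a cycle remains, it contains a vertex of $A$, which we delete. This process ends after exactly $\mu(K)$ deletions.

The algorithm maintains a set $T$ of chosen vertices and a set $A'\subseteq A\setminus T$ of undecided vertices. Call $(T,A')$ \emph{extendable} if $K-T$ has a feedback vertex set within $A'$ of size at most $t-|T|$. By \eqref{eq:test}, this can be tested in polynomial time.
We start with $(\emptyset,A)$ and stop if this pair is not extendable. At an extendable pair with $A'=\emptyset$, we output $T$. At any other extendable pair, we take the first $a\in A'$ and recurse on those of $(T\cup\{a\},A'\setminus\{a\})$ and $(T,A'\setminus\{a\})$ that are extendable. At least one of them is.
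The recursion has depth $|A|$, and its leaves correspond bijectively to the required sets. This gives the bounds on delay and space.
\end{proof}

\subsection{Parameterized Enumeration and Enumeration Kernels}

An instance $x$ of a parameterized enumeration problem has a finite solution set $\Sol(x)$ and a parameter $\kappa(x)$. An enumeration algorithm outputs each solution exactly once. Its \emph{delay} is the longest time spent before the first output, between two consecutive outputs, or after the last output. All algorithms in this paper are deterministic.

\begin{definition}[\cite{GKKL22}]
\label{def:kernel}
A \emph{polynomial-delay enumeration kernel} consists of two algorithms.
\begin{enumerate}[(i)]
\item The \emph{kernelization algorithm} maps an instance $x$, in time polynomial in $|x|+\kappa(x)$, to an instance $y$ of the same problem with $|y|+\kappa(y)\le f(\kappa(x))$, where $f$ is computable.
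\item The \emph{solution-lifting algorithm} receives $x$, $y$, and some $S\in\Sol(y)$. It enumerates a nonempty set $\mathcal L_S\subseteq\Sol(x)$ with delay polynomial in $|x|+|y|+\kappa(x)+\kappa(y)$. Every solution of $x$ belongs to $\mathcal L_S$ for exactly one $S\in\Sol(y)$.
\end{enumerate}
\end{definition}

We call a polynomial-time reduction rule $x\mapsto y$ \emph{liftable} if it has an algorithm as in~(ii) that uses polynomial space. For example, replacing an instance without solutions by another such instance is liftable. Liftable rules can be chained, as was also done in~\cite{BGSS25}.

\begin{lemma}
\label{lem:compose}
Suppose that a polynomial-time algorithm transforms $x_0$ into $x_p$ through instances $x_0,x_1,\dots,x_p$, where each step applies one of finitely many liftable rules. Then the transformation $x_0\mapsto x_p$ is liftable.
\end{lemma}

\begin{proof}
We first recompute $x_1,\dots,x_p$. For $S\in\Sol(x_p)$, consider the tree with root $S$ in which the children of a solution of $x_i$ are the solutions of $x_{i-1}$ lifted from it. Lifted sets are nonempty, so all leaves are solutions of $x_0$. By induction on $p$, each solution of $x_0$ occurs exactly once among the leaves of all these trees.

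We traverse the tree depth-first, keep one suspended lifting algorithm per level, and output the leaves. Before the first output, between two outputs, and after the last output, each level contributes at most two delays of its lifting algorithm. Since $p$ and all instance sizes are polynomial, so are the delay and the space.
\end{proof}

\subsection{Nonexistence of Enumeration Kernels of Subquadratic Size}

By Definition~\ref{def:kernel}(ii), the kernel has a solution if and only if the input has one. Dell and van Melkebeek~\cite{DM14} proved that, for every $\varepsilon>0$, \textsc{Feedback Vertex Set} cannot be compressed in polynomial time to $\OO(k^{2-\varepsilon})$ bits unless \nka. This has the following immediate consequence.

\begin{proposition}
\label{prop:lower}
For every $\varepsilon>0$, \efvs\ has no polynomial-delay enumeration kernel with $\OO(k^{2-\varepsilon})$ vertices and edges unless \nka.
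\end{proposition}

\section{Parameterization by the Solution Size in General Graphs}
\label{sec:general}

In this section, we prove Theorem~\ref{thm:main}. A \emph{solution} of $(G,k)$ is a feedback vertex set of size at most $k$. We fix an order on the vertices and use it to resolve all choices.

\subparagraph{Overview.}
Section~\ref{sec:rules} gives five reduction rules and bounds the size of a reduced instance. Four of the rules are easily lifted. The fifth removes solutions, and Section~\ref{sec:classes} divides these into classes that can each be listed with polynomial delay. Section~\ref{sec:suitable} assigns a different surviving solution to each class. Section~\ref{sec:final} assembles the kernel.

\subsection{Reduction Rules and Marking Scheme}
\label{sec:rules}

The rules are used only while $k\ge1$, and we always use the first rule that applies.

\begin{rrule}
\label{rule:parallel}
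If two distinct vertices are joined by more than two edges, delete one of these edges.
\end{rrule}

\begin{rrule}
\label{rule:leaf}
If a vertex $u$ has degree at most one, delete $u$.
\end{rrule}

\begin{rrule}
\label{rule:path}
If two distinct vertices $u$ and $w$ of degree two are adjacent, contract one edge between them and call the resulting vertex $w$. A second edge between them becomes a loop.
\end{rrule}

For a vertex $v$, let $Z_v$ be the set returned by Proposition~\ref{prop:approx} when $v$ has weight $2k+1$ and all other vertices have weight one.

\begin{rrule}
\label{rule:forced}
If $Z_v$ has weight more than $2k$ for some vertex $v$, delete $v$ and decrease $k$ by one.
\end{rrule}

\begin{lemma}
\label{lem:simple-rules}
Reduction Rules~\ref{rule:parallel}--\ref{rule:forced} are liftable.
\end{lemma}

\begin{proof}
Let $S'$ be a solution of the reduced instance.
Rule~\ref{rule:parallel} does not change the solution set, so we output $S'$.
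In Rule~\ref{rule:leaf}, the vertex $u$ lies on no cycle. We output $S'$, and also $S'\cup\{u\}$ if $|S'|<k$.

In Rule~\ref{rule:path}, the cycles of the two graphs correspond to each other. A cycle of $G$ contains $u$ if and only if it contains $w$, and this holds if and only if its image contains $w$. We output $S'$. If $w\in S'$, we also output $(S'\setminus\{w\})\cup\{u\}$, and if in addition $|S'|<k$, we output $S'\cup\{u\}$. A solution $S$ of $(G,k)$ is output exactly once, namely for the set obtained from $S$ by replacing $u$, if present, with $w$.

For Rule~\ref{rule:forced}, a solution avoiding $v$ would have weight at most $k$, and then $Z_v$ would have weight at most $2k$. Hence every solution contains $v$, and $S'\mapsto S'\cup\{v\}$ is a bijection between the solution sets.
\end{proof}

\subparagraph{Marking Scheme.}
Suppose that none of these rules applies and that some vertex $v$ has degree at least $42k$.
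Since Rule~\ref{rule:forced} does not apply, $Z=Z_v$ satisfies $v\notin Z$ and $|Z|\le 2k$.
Let $\CC$ be the set of components of $G-Z-v$ that contain a neighbor of $v$. As $G-Z$ is a forest, $v$ has no loop, and each member of $\CC$ is a tree joined to $v$ by exactly one edge. Since Rule~\ref{rule:parallel} does not apply, at most $4k$ edges join $v$ to $Z$. Therefore $|\CC|\ge38k$. We proceed as follows.

\begin{enumerate}
\item Form the bipartite graph with sides $Z$ and $\CC$ in which $z$ is adjacent to $D$ if $z$ has a neighbor in $D$. Apply Proposition~\ref{prop:expansion} with $q=3$ to obtain $Y\subseteq Z$ and $\DD\subseteq\CC$. Write $Y=\{y_1,\dots,y_m\}$.
\item Let $W$ be the union of the vertex sets of the trees in $\DD$. Then $|W|\ge|\DD|\ge38k-6k=32k$.
\item Mark $32k$ vertices of $W$ and name them $w_{i,b}$, where $i\in[k]$ and $b\in\{0,1\}^5$. We call $i$ the \emph{row} and $b$ the \emph{label} of $w_{i,b}$.
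\end{enumerate}

The sets $\{v\}$, $Y$, and $W$ are pairwise disjoint. Items (i) and (ii) of Proposition~\ref{prop:expansion} give two properties.
\begin{description}
\item[(E1)] Each $y\in Y$ is assigned three trees of $\DD$ that are adjacent to both $y$ and $v$. No tree is assigned twice.
\item[(E2)] In $G-Y$, the only edge leaving a tree of $\DD$ is its edge to $v$. Hence no cycle of $G-Y$ meets~$W$.
\end{description}

The last rule is that of Thomass\'e~\cite{Tho10}, with three assigned trees per vertex instead of two and with a larger degree threshold. The marked vertices are needed only for lifting.

\begin{rrule}
\label{rule:expansion}
If a vertex $v$ has degree at least $42k$, run the marking scheme for $v$. Delete all edges between $v$ and $W$. For each $y\in Y$, add edges so that $v$ and $y$ are joined by exactly two edges.
\end{rrule}

This rule deletes at least $32k$ edges and adds at most $4k$. Thus, each of the five rules decreases $|V(G)|+|E(G)|$.

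\begin{lemma}
\label{lem:size}
Suppose that $k\ge1$, that no rule applies to $(G,k)$, and that $(G,k)$ has a solution. Then $|V(G)|\le|E(G)|\le168k^2$.
\end{lemma}

\begin{proof}
All degrees are at least two and less than $42k$. In particular, $|V(G)|\le|E(G)|$. There are no loops by Rule~\ref{rule:forced}, so by Rule~\ref{rule:path} every edge has an endpoint of degree at least three.

Let $S$ be a solution. At most $42k^2$ edges are incident with $S$. The forest $G-S$ has no more edges than vertices, so
$\sum_{x\notin S}(\deg_G(x)-2)\le42k^2$.
For $d\ge3$ we have $d\le3(d-2)$. Hence the vertices outside $S$ of degree at least three have total degree at most $126k^2$. Each edge is incident with one of them or with $S$, which gives $|E(G)|\le168k^2$.
\end{proof}

\subsection{Structure and Equivalence Classes of Lost Solutions}
\label{sec:classes}

It remains to show that Rule~\ref{rule:expansion} is liftable. We fix one application of it, keep the notation of the marking scheme, and denote the resulting graph by $G'$. Note that $V(G')=V(G)$.

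\begin{lemma}
\label{lem:surviving}
$\Sol(G',k)=\{S\in\Sol(G,k)\mid v\in S\text{ or }Y\subseteq S\}$.
\end{lemma}

\begin{proof}
Because of the parallel edges, every feedback vertex set of $G'$ contains $v$ or all of $Y$. If $v\in S$, then $G'-S=G-S$. If $Y\subseteq S$, then $G-S$ and $G'-S$ differ only in edges between $v$ and $W$. By (E2), these lie on no cycle of $G-S$. In both cases, $G-S$ is a forest if and only if $G'-S$ is.
\end{proof}

We call a solution $S$ of $(G,k)$ \emph{lost} if $v\notin S$ and $Y\not\subseteq S$. By Lemma~\ref{lem:surviving}, $\Sol(G,k)$ is the disjoint union of $\Sol(G',k)$ and the set of lost solutions.

For $R\subseteq V(G)\setminus(Y\cup W\cup\{v\})$ and $U\subseteq Y$, we define
\begin{align*}
s(R)&=k-|R|-|Y|,\\
K(R,U)&=G-R-(Y\setminus U),\\
B(R,U)&=\{w\in W\mid w\text{ is a branch vertex of }K(R,U)\}.
\end{align*}
Thus, $s(R)$ is the part of the budget that $R\cup Y$ leaves unused.

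\begin{definition}
\label{def:signature}
The \emph{signature} of a lost solution $S$ is the triple $(R,U,P)$ with $R=S\setminus(Y\cup W)$, $U=Y\setminus S$, and $P=S\cap B(R,U)$. Two lost solutions are \emph{equivalent} if they have the same signature.

A triple $(R,U,P)$ with $R\subseteq V(G)\setminus(Y\cup W\cup\{v\})$, $U\subseteq Y$, and $P\subseteq B(R,U)$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $R\cup Y$ is a feedback vertex set of $G$,
\item $1\le|U|\le s(R)$, and
\item $|B(R,U)|\le5s(R)$.
\end{enumerate}
\end{definition}

The next lemma shows that, once $R$ is known, the rest of a signature is small compared with the unused budget.

\begin{lemma}
\label{lem:admissible}
The signature of every lost solution is admissible.
\end{lemma}

\begin{proof}
Let $S$ be a lost solution with signature $(R,U,P)$. Put $T=S\cap W$ and $s=s(R)$, so that $S$ is the disjoint union of $R$, $Y\setminus U$, and $T$. We verify the three conditions.
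\begin{enumerate}[(i)]
\item A cycle avoiding $R\cup Y$ also avoids $W$, by (E2). It would thus avoid $S$, which is impossible.

\item We have $U\neq\emptyset$ because $S$ is lost. Let $y\in U$. Each of the three trees assigned to $y$ contains the interior of a path from $v$ to $y$, and any two of these paths form a cycle. Since $v,y\notin S$, the set $T$ meets at least two of the three trees. By (E1), $|T|\ge2|U|$.
On the other hand, $|S|\le k$ is equivalent to $|T|\le s+|U|$. Together, these inequalities give $|U|\le s$ and $|T|\le2s$.

\item Let $K=K(R,U)$. Then $K-T=G-S$ is a forest, and $K-U=G-(R\cup Y)$ is a forest by~(i). The sets $U$ and $T$ are disjoint, and $B(R,U)$ is disjoint from $U$. By Lemma~\ref{lem:branch},
\[
|B(R,U)|\le|T|+(|U|+|T|)\le5s.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:class}
Given an admissible triple, the lost solutions with this signature can be enumerated with polynomial delay and polynomial space. If there are none, the algorithm stops after polynomial time.
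\end{lemma}

\begin{proof}
Let $(R,U,P)$ be the triple, and put $K=K(R,U)-P$ and $A=W\setminus B(R,U)$.
Every lost solution with this signature has the form $S=R\cup(Y\setminus U)\cup P\cup T'$ for a unique $T'\subseteq A$.
For a set of this form, $G-S=K-T'$. Hence $S$ is a solution if and only if $T'$ is a feedback vertex set of $K$ and $|T'|\le s(R)+|U|-|P|$. In that case, $S$ is lost, since $v\notin S$ and $U\ne\emptyset$, and its signature is $(R,U,P)$.

The set $A$ contains no branch vertex of $K(R,U)$, and therefore none of $K$. So Lemma~\ref{lem:easy} enumerates exactly the required sets $T'$.
\end{proof}

\subsection{Suitable Solutions to Avoid Duplicates and Long Delays}
\label{sec:suitable}

A first attempt would be to let $R\cup Y$ output all lost solutions whose signature begins with $R$. But there can be exponentially many choices of $U$ and $P$, and an admissible triple need not be the signature of any solution. A long run of such triples would violate the delay bound.
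We therefore distribute the triples over the supersets of $R\cup Y$, giving at most one triple to each superset.

\begin{definition}
\label{def:suitable}
Let $(R,U,P)$ be admissible and let $s=s(R)$. Let $i_1<\dots<i_s$ be the elements of
\[
\{i\in[m]\mid y_i\in U\}\ \cup\ \{m+1,\dots,m+s-|U|\}.
\]
Write down the characteristic vector of $P$ as a subset of $B(R,U)$, using the fixed vertex order. Pad it with zeros to length $5s$ and cut it into blocks $b_1,\dots,b_s\in\{0,1\}^5$. The \emph{representative} of the triple is
\[
\rep(R,U,P)=R\cup Y\cup\{w_{i_1,b_1},\dots,w_{i_s,b_s}\}.
\]
A vertex set is \emph{suitable} if it is the representative of an admissible triple.
\end{definition}

This is well defined. The set of rows has exactly $s$ elements because $|U|\le s$. It is contained in $[k]$ because $m+s=k-|R|\le k$. The padding is possible because $|B(R,U)|\le5s$.

\begin{lemma}
\label{lem:suitable}
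Every suitable set is a solution of $(G',k)$ and is the representative of exactly one admissible triple. Given $S'\in\Sol(G',k)$, one can decide in polynomial time whether $S'$ is suitable and, if so, compute this triple.
\end{lemma}

\begin{proof}
Let $S'=\rep(R,U,P)$. It has $|R|+|Y|+s(R)=k$ vertices and contains the feedback vertex set $R\cup Y$ of $G$. By Lemma~\ref{lem:surviving}, $S'\in\Sol(G',k)$.

The triple can be read off from $S'$. First, $R=S'\setminus(Y\cup W)$. Second, for $i\in[m]$, we have $y_i\in U$ if and only if $S'$ contains a marked vertex of row $i$. The sets $R$ and $U$ determine $B(R,U)$. Finally, concatenate the labels of the vertices of $S'\cap W$ in the order of their rows. The first $|B(R,U)|$ bits are the characteristic vector of $P$. This proves uniqueness.

For an arbitrary $S'\in\Sol(G',k)$, we attempt the same decoding. The set $S'$ is suitable if and only if this produces an admissible triple whose representative is $S'$. A core is computed by repeatedly deleting vertices of degree at most one, so all steps take polynomial time.
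\end{proof}

\subsection{Assembling the Enumeration Kernelization}
\label{sec:final}

\begin{lemma}
\label{lem:expansion-liftable}
Reduction Rule~\ref{rule:expansion} is liftable.
\end{lemma}

\begin{proof}
Given $S'\in\Sol(G',k)$, we repeat the marking scheme on $G$ and do the following.
\begin{enumerate}
\item Output $S'$.
\item If $S'$ is suitable, compute its triple by Lemma~\ref{lem:suitable}. Output all lost solutions with this signature by Lemma~\ref{lem:class}.
\end{enumerate}
Delay and space are polynomial. The first step makes the output nonempty, and by Lemma~\ref{lem:surviving} it outputs a solution of $(G,k)$.

Now let $S\in\Sol(G,k)$. If $S$ is not lost, then $S\in\Sol(G',k)$, and $S$ is output only in the first step for $S'=S$. If $S$ is lost, then it is never output in the first step. Its signature is admissible by Lemma~\ref{lem:admissible}. By Lemma~\ref{lem:suitable}, $S$ is output exactly once, namely in the second step for the representative of its signature.
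\end{proof}

We can now prove our main result.

\ThmMain*

\begin{proof}
The kernelization algorithm applies Rules~\ref{rule:parallel}--\ref{rule:expansion} until none applies or the parameter reaches zero. Each application decreases the total number of vertices and edges, so this takes polynomial time. Let $(G^*,k^*)$ be the result. No rule increases the parameter, so $k^*\le k$. We distinguish three cases.
\begin{description}
\item[Case (i):] $k^*=0$ and $G^*$ is a forest. We output the empty graph with parameter zero. Both instances have $\emptyset$ as their only solution.
\item[Case (ii):] $k^*\ge1$ and $|E(G^*)|\le168(k^*)^2$. We output $(G^*,k^*)$. All degrees are at least two, so $|V(G^*)|\le|E(G^*)|$.
\item[Case (iii):] Otherwise, $(G^*,k^*)$ has no solution. This is clear for $k^*=0$ and follows from Lemma~\ref{lem:size} for $k^*\ge1$. We output a triangle with parameter zero.
\end{description}
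In each case, the last step is liftable and the output obeys the claimed bounds. All earlier steps are liftable by Lemmas~\ref{lem:simple-rules} and~\ref{lem:expansion-liftable}. Lemma~\ref{lem:compose} provides the solution-lifting algorithm.
\end{proof}

\section{Parameterization by the Solution Size in Sparse Graphs}
\label{sec:sparse}

In this section, we prove Theorem~\ref{thm:meta} and Corollary~\ref{cor:meta}. All graphs are now simple.

Protrusion replacement exchanges a part of the graph that has a small boundary for a smaller part with the same optimum values, up to a shift~\cite{BFLPST16}. For enumeration, the smaller part must in addition not have more partial solutions within any given budget, since each kernel solution has to be lifted to a nonempty set. Unused budget resolves this too: a single spare unit already creates many partial solutions in a large part.

\subsection{Boundaried Graphs and Conditions on the Problem}
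\label{sec:boundaried}

Let $\varphi$ be a property of pairs $(G,S)$ with $S\subseteq V(G)$. We call $S$ \emph{feasible} in $G$ if $(G,S)$ has the property.

\defproblem{\ephi\ on $\GG$}{A graph $G\in\GG$ and an integer $k\ge0$.}{Enumerate all feasible sets of $G$ of size at most $k$.}

CMSO is monadic second-order logic with quantification over vertex and edge sets and with predicates for cardinalities modulo constants.
The property $\varphi$ is \emph{monotone} if every superset of a feasible set is feasible. It is \emph{treewidth-bounding on $\GG$} if there are constants $\alpha$ and $\eta$ such that, whenever $S$ is feasible in $G\in\GG$, there is a set $X\subseteq V(G)$ with $|X|\le\alpha|S|$ and $\tw(G-X)\le\eta$.

A \emph{$t$-boundaried graph} is a graph in which $t$ distinct vertices, forming the \emph{boundary} $\partial$, are numbered $1,\dots,t$. For two such graphs $P$ and $C$, the graph $P\oplus C$ arises from their disjoint union by identifying equally numbered vertices and merging parallel edges.
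A \emph{$t$-context} is a pair $\gamma=(C,R)$, where $C$ is $t$-boundaried and $R\subseteq V(C)\setminus\partial$. For a $t$-boundaried graph $P$ and an integer $j$, let
\begin{align*}
\Ext(P,\gamma)&=\{A\subseteq V(P)\mid A\cup R\text{ is feasible in }P\oplus C\},\\
n(P,\gamma,j)&=|\{A\in\Ext(P,\gamma)\mid |A|\le j\}|.
\end{align*}
Let $\opt(P,\gamma)$ be the minimum size of a set in $\Ext(P,\gamma)$, or $\infty$ if there is none. It is important that the boundary vertices are chosen by $A$ and not by the context.

The property $\varphi$ has \emph{bounded spread} if there is a function $f$ such that, for every $t$ and every $t$-boundaried $P$, any two finite values $\opt(P,\gamma)$ and $\opt(P,\gamma')$ differ by at most $f(t)$. This condition is modeled on the strong monotonicity of Bodlaender et al.~\cite{BFLPST16}.

We write $P\equiv_\GG P'$ if, for all $t$-boundaried $C$, we have $P\oplus C\in\GG$ if and only if $P'\oplus C\in\GG$. We need the fact that CMSO-definable properties have finite index, and the existence of linear protrusion decompositions.

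\begin{proposition}[\cite{Cou90}; see also \cite{BFLPST16}]
\label{prop:finite-index}
Let $\varphi$ and $\GG$ be CMSO-definable and let $t\ge0$. The relation $\equiv_\GG$ has finitely many classes on $t$-boundaried graphs. Moreover, there is a finite set $\Gamma_t$ of $t$-contexts with the following property: for every $t$-context $\gamma$, some $\gamma'\in\Gamma_t$ satisfies $\Ext(P,\gamma)=\Ext(P,\gamma')$ for all $t$-boundaried $P$.
\end{proposition}

\begin{proposition}[\cite{KLPRRSS16}]
\label{prop:protrusion}
For every graph $H$ and integer $\eta$, there is a constant $r$ such that the following holds. If $G$ is $H$-topological-minor-free and $\tw(G-X)\le\eta$, then $V(G)$ is a disjoint union of sets $V_0,V_1,\dots,V_\ell$ with $\max\{|V_0|,\ell\}\le r(|X|+1)$ such that, for all $i\in[\ell]$, we have $N(V_i)\subseteq V_0$, $|N(V_i)|\le r$, and $\tw(G[V_i])\le r$.
\end{proposition}

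In the next two subsections, $\varphi$ and $\GG$ satisfy the assumptions of Theorem~\ref{thm:meta}.

\subsection{Replacements That Do Not Increase the Number of Solutions}

\begin{definition}
\label{def:replacement}
A \emph{replacement} for a $t$-boundaried graph $P$ is a pair $(P',\Delta)$, where $P'$ is $t$-boundaried and $\Delta\ge0$ is an integer, such that
\begin{enumerate}[(i)]
\item $|V(P')|<|V(P)|$ and $P'\equiv_\GG P$,
\item $\opt(P',\gamma)+\Delta=\opt(P,\gamma)$ for every $t$-context $\gamma$, and
\item $n(P',\gamma,j-\Delta)\le n(P,\gamma,j)$ for every $t$-context $\gamma$ and every integer $j$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) are those needed for decision kernels. Condition (iii) is what enumeration requires. We obtain it by a well-quasi-ordering argument. Arguments of this type were used for decision kernels by Fomin et al.~\cite{FLMS12}.

\begin{lemma}
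\label{lem:replacement}
For every $t\ge0$, there is a constant $c_t$ such that every $t$-boundaried graph with more than $c_t$ vertices has a replacement.
\end{lemma}

\begin{proof}
Suppose not. Then there is an infinite sequence $P_1,P_2,\dots$ of $t$-boundaried graphs without a replacement whose numbers of vertices strictly increase. By Proposition~\ref{prop:finite-index}, conditions (ii) and (iii) have to be checked only for $\gamma\in\Gamma_t$.

We pass to an infinite subsequence finitely many times. By the pigeonhole principle, we may assume that
\begin{itemize}
\item all $P_i$ lie in the same class of $\equiv_\GG$,
\item the set $\Gamma=\{\gamma\in\Gamma_t\mid\opt(P_i,\gamma)<\infty\}$ does not depend on $i$, and
\item for all $\gamma,\gamma'\in\Gamma$, the difference $\opt(P_i,\gamma)-\opt(P_i,\gamma')$ does not depend on $i$.
\end{itemize}
The third item uses bounded spread. For $\gamma\in\Gamma$ and an integer $e$, put
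\[
g_i(\gamma)=|V(P_i)|-\opt(P_i,\gamma)\qquad\text{and}\qquad M_i(\gamma,e)=n(P_i,\gamma,\opt(P_i,\gamma)+e).
\]
Every sequence of nonnegative integers has an infinite subsequence that is constant or strictly increasing. So we may further assume, for every $\gamma\in\Gamma$, that
\begin{itemize}
\item $\opt(P_i,\gamma)$ and $M_i(\gamma,0)$ are nondecreasing in $i$, and
\item either $g_i(\gamma)$ is strictly increasing in $i$, or it equals a constant $g(\gamma)$ and $M_i(\gamma,e)$ is nondecreasing in $i$ for each $e\in\{0,\dots,g(\gamma)\}$.
\end{itemize}

Choose $i>1$ so large that $g_i(\gamma)\ge2^{|V(P_1)|}$ for all $\gamma\in\Gamma$ for which $g_i(\gamma)$ is strictly increasing. Let $\Delta=\opt(P_i,\gamma)-\opt(P_1,\gamma)$ for $\gamma\in\Gamma$. This number is nonnegative and does not depend on $\gamma$. If $\Gamma=\emptyset$, let $\Delta=0$. We claim that $(P_1,\Delta)$ is a replacement for $P_i$.

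Conditions (i) and (ii) hold by construction. For $\gamma\in\Gamma_t\setminus\Gamma$, both sides of (iii) are zero. For $\gamma\in\Gamma$, condition (iii) says that $M_1(\gamma,e)\le M_i(\gamma,e)$ for all $e$. Both sides are zero for $e<0$, and we arranged the inequality for $e=0$. Let $e\ge1$.
\begin{description}
\item[Case (i):] $g_i(\gamma)$ equals the constant $g(\gamma)$. We arranged the inequality for $e\le g(\gamma)$. For $e=g(\gamma)$, the size bound already admits all vertex subsets, so neither side changes for larger $e$.
\item[Case (ii):] $g_i(\gamma)$ is strictly increasing. Take a smallest set in $\Ext(P_i,\gamma)$. By monotonicity, adding any one of the other $g_i(\gamma)$ vertices of $P_i$ gives a set in $\Ext(P_i,\gamma)$. Hence
\[
M_i(\gamma,e)\ge g_i(\gamma)\ge2^{|V(P_1)|}\ge M_1(\gamma,e).
\]
\end{description}
Thus $P_i$ has a replacement, a contradiction.
\end{proof}

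\subsection{Assembling the Enumeration Kernelizations}

Let $\alpha$ and $\eta$ witness that $\varphi$ is treewidth-bounding on $\GG$. Let $r$ be the constant of Proposition~\ref{prop:protrusion} for $\eta$ and the excluded topological minor. Put $t^*=2r+1$ and $c=\max\{t^*,c_0,\dots,c_{t^*}\}$.
Up to isomorphism, finitely many boundaried graphs have at most $t^*$ boundary vertices and between $c+1$ and $2c$ vertices. We fix a replacement for each of them and make this finite table part of the algorithm. We also fix one instance without solutions, if the problem has any. To \emph{reject} means to output this instance.

For $L\subseteq V(G)$, let $\partial L$ be the set of vertices of $L$ with a neighbor outside $L$.

\begin{rrule}
\label{rule:protrusion}
Suppose that $L\subseteq V(G)$ satisfies $c<|L|\le2c$ and $|\partial L|\le t^*$. Let $P=G[L]$ and $C=G-(L\setminus\partial L)$, both with boundary $\partial L$, so that $G=P\oplus C$. Let $(P',\Delta)$ be the replacement for $P$. If $\Delta>k$, reject. Otherwise, replace $(G,k)$ by $(P'\oplus C,k-\Delta)$.
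\end{rrule}

Since $c$ is a constant, a set $L$ can be found in polynomial time by exhaustive search. By Definition~\ref{def:replacement}(i), the new graph belongs to $\GG$ and has fewer vertices.

\begin{lemma}
\label{lem:protrusion-liftable}
Reduction Rule~\ref{rule:protrusion} is liftable.
\end{lemma}

\begin{proof}
For $R\subseteq V(G)\setminus L$, consider the context $\gamma=(C,R)$. In a fixed order, let $A_1,\dots,A_a$ be the sets in $\Ext(P,\gamma)$ of size at most $k-|R|$. Similarly, let $A'_1,\dots,A'_{a'}$ be the sets in $\Ext(P',\gamma)$ of size at most $k-\Delta-|R|$.
The solutions whose intersection with $V(G)\setminus L$ is $R$ are then the sets $R\cup A_i$ in the old instance and the sets $R\cup A'_i$ in the new one.

By Definition~\ref{def:replacement}(iii), $a'\le a$. By Definition~\ref{def:replacement}(ii), $a'=0$ implies $a=0$. In particular, if $\Delta>k$, then the old instance has no solution, and rejecting is correct.

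Given a solution $S'$ of the new instance, we put $R=S'\setminus V(P')$ and compute both lists. This takes a constant number of feasibility tests. Let $S'=R\cup A'_i$. If $i<a'$, we output $R\cup A_i$. If $i=a'$, then $S'$ acts as the distinguished solution for $R$, and we output $R\cup A_{a'},\dots,R\cup A_a$. The output is nonempty, and each old solution is output for exactly one $S'$.
\end{proof}

\ThmMeta*

\begin{proof}
We apply Rule~\ref{rule:protrusion} until it rejects or no longer applies. In the second case, let $(G^*,k^*)$ be the result, so that $G^*\in\GG$ and $k^*\le k$. We claim that, if this instance has a solution, then
\begin{equation}
\label{eq:linear}
|V(G^*)|\le(c+1)\,r\,(\alpha k^*+1).
\end{equation}
Indeed, there is then a set $X$ with $|X|\le\alpha k^*$ and $\tw(G^*-X)\le\eta$. Let $V_0,\dots,V_\ell$ be given by Proposition~\ref{prop:protrusion}. It suffices to show that $|V_i|\le c$ for all $i\in[\ell]$.

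Suppose that $|V_i|>c$. Take a nice tree decomposition of $G^*[V_i]$ of width at most $r$ and add $N(V_i)$ to every bag. Each bag now has at most $t^*$ vertices. For a node $x$, let $L_x$ be the union of the bags in the subtree rooted at $x$. Then $\partial L_x$ is contained in the bag of $x$.
Choose a lowest node $x$ with $|L_x|>c$. It is not a leaf, because $t^*\le c$. Thus $L_x$ arises from the set of its only child by adding one vertex, or it is the union of the sets of its two children. In both cases $|L_x|\le2c$, so Rule~\ref{rule:protrusion} applies to $L_x$. This contradiction proves \eqref{eq:linear}.

We output $(G^*,k^*)$ if \eqref{eq:linear} holds and reject otherwise. Graphs excluding a fixed topological minor have bounded average degree~\cite{Die12}, so the kernel has $\OO(k)$ vertices and edges. The solution-lifting algorithm is given by Lemmas~\ref{lem:protrusion-liftable} and~\ref{lem:compose}.
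\end{proof}

For the applications, recall that a set is \emph{$\rho$-dominating} if every vertex is within distance $\rho$ of it. An \emph{apex graph} is a graph that can be made planar by deleting one vertex.

\begin{proposition}[\cite{FLST20}]
\label{prop:bidim}
For every apex graph $H$ and every $\rho\ge1$, the property of being a $\rho$-dominating set is treewidth-bounding on $H$-minor-free graphs.
\end{proposition}

\CorMeta*

\begin{proof}
All the graph classes are CMSO-definable and exclude a topological minor. All the properties are monotone, polynomial-time decidable, and CMSO-definable. For $\tw(G-S)\le\eta$, definability follows from the finite set of forbidden minors. Feedback vertex sets are the case $\eta=1$.
The properties in (i) are treewidth-bounding by definition. Those in (ii) are treewidth-bounding by Proposition~\ref{prop:bidim}, since connected dominating sets are dominating and planar graphs exclude the apex graph $K_5$.

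It remains to check bounded spread. Let $P$ be $t$-boundaried, let $\gamma=(C,R)$ be a context with $\opt(P,\gamma)<\infty$, and let $A$ be a smallest set in $\Ext(P,\gamma)$. In each case, we compare $|A|$ with a number $\delta$ that depends only on $P$.

\emph{Treewidth-$\eta$ deletion.}
Let $\delta$ be the minimum size of a feasible set of $P-\partial$. The set $A\setminus\partial$ is feasible in $P-\partial$, and $R$ is feasible in $C-\partial$. Hence the union of $\partial$ with any feasible set of $P-\partial$ lies in $\Ext(P,\gamma)$. Thus $\delta\le|A|\le\delta+t$.

\emph{$\rho$-domination.}
Let $\delta$ be the minimum size of a $\rho$-dominating set of $P$ that contains $\partial$. Every path between the two sides of $P\oplus C$ meets $\partial$. So $A\cup\partial$ is $\rho$-dominating in $P$, and $R\cup\partial$ is $\rho$-dominating in $C$. By the latter, every $\rho$-dominating set of $P$ containing $\partial$ lies in $\Ext(P,\gamma)$. Thus $\delta-t\le|A|\le\delta$.

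\emph{Connected domination.}
If $t=0$, then $P$ or $C$ is empty, and $|A|$ is determined by $P$. Let $t\ge1$. Let $\delta$ be the minimum size of a dominating set $A^*\supseteq\partial$ of $P$ such that every component of $P[A^*]$ meets $\partial$. By monotonicity, $A\cup\partial\in\Ext(P,\gamma)$, so $A\cup\partial$ is such a set and $\delta\le|A|+t$.

Conversely, let $A^*$ attain $\delta$. Then $P[A^*]$ has at most $t$ components. As long as two of them lie in the same component of $P$, some two are at distance at most three, because $A^*$ is dominating. We merge these by adding at most two vertices. After adding at most $2t$ vertices, any two boundary vertices that are connected in $P$ are connected within the resulting set. Since $V(P)\in\Ext(P,\gamma)$ by monotonicity, the resulting set lies in $\Ext(P,\gamma)$ as well. Thus $\delta-t\le|A|\le\delta+2t$.

In all cases the spread is at most $3t$, and Theorem~\ref{thm:meta} applies.
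\end{proof}

\section{Conclusions and Future Research}

We have shown that \efvs\ has a polynomial-delay enumeration kernel of quadratic size. This answers the question of Bougeret, Gomes, and Sau~\cite{BGS26} and matches the exponent of the conditional lower bound for the decision problem. We have also obtained linear enumeration kernels for a family of monotone problems on sparse graphs. Both proofs use the solutions created by unused budget to match kernel solutions with input solutions.

Several questions remain. First, the kernels of Bougeret et al.~\cite{BGSS25} are \emph{extension-only}: lifting only adds vertices that are absent from the kernel. Our lifting algorithm also removes vertices, and we do not know whether a quadratic extension-only kernel exists. Second, we have not optimized the constant $168$, which is far from Iwata's bound of $4k^2$ edges for the decision problem~\cite{Iwa17}. Third, it would be useful to have explicit constants in Lemma~\ref{lem:replacement}, at least for planar dominating sets. Finally, our arguments rely on supersets of solutions being feasible. They do not apply when only inclusion-minimal feedback vertex sets are to be listed, and the best kernel size for that variant deserves a separate study.

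\end{document}
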